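\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Reg}{\mathrm{Regret}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Win}{W^{\rm in}}
\newcommand{\Wout}{W^{\rm out}}

\title{Regret up to a Vanishing Error in the Gapped Multi-Secretary Problem\\ via Two-Sided Bellman Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

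\begin{document}
\maketitle

\begin{abstract}
We study the optimal additive regret of the multi-secretary problem when the value distribution has a support gap. Earlier work gave an $O((\log T)^2)$ upper bound, and Zhang showed that a mixture of two separated uniform distributions attains this order at the critical capacity. We determine the regret at that capacity up to $o(1)$, for every bounded distribution with positive, H\"older-regular densities at the edges of the gap. All divergent terms are explicit, and the remainder converges to a constant. The second term has order $(\log T)^{4/3}$ and is proportional to the first zero of the Airy function. For the two-uniform mixture we also find the regret at every capacity up to $O(1)$, and we show that the worst capacity is not the critical one. The proofs construct upper and lower Bellman certificates from one approximate solution of a free-boundary problem.
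\end{abstract}

\section{Introduction}

A decision maker sees $T$ independent values from a known distribution, one at a time, and may keep $k$ of them. The regret is the expected sum of the $k$ largest values minus the expected reward of the best online policy. It is bounded for finitely supported distributions \cite{AG}. It has order $\log T$ when the density is bounded above and below on an interval \cite{Lueker,Bray}.

When the support has a gap, Besbes, Kanoria and Kumar \cite{BKK} and Jiang, Ma and Zhang \cite{JMZ} proved $O((\log T)^2)$ upper bounds. Zhang \cite[Theorem 4.8]{Zhang} proved a lower bound of the same order. His instance is a mixture of two separated uniform distributions with mass $q$ above the gap, the capacity is $\lfloor qT\rfloor$, and the constant is unspecified.

Our main result replaces these bounds by an asymptotic equality. Let $G$ be the width of the gap, let $1/R_+$ and $1/R_-$ be the densities at its upper and lower edges, and put $\sigma^2=q(1-q)$. Let $-a=-2.3381\ldots$ be the first zero of $\Ai$, put $A=2^{4/3}a$, and define
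\begin{equation}\label{eq:P}
P(L):=\frac{L^2}{16}+\frac{3A}{32}L^{4/3}+\frac L4+\frac{A^2}{40}L^{2/3}
+\Bigl(\frac{341}{280}-\frac{3A^3}{1400}\Bigr)\log L .
\end{equation}
Theorem~\ref{thm:critical} states that, for a constant $C_F$ depending on the distribution,
\begin{equation}\label{eq:main}
\boxed{\;\Reg(T,\lfloor qT\rfloor)=\frac{\sigma^2}{2}\bigl[R_+P(L_+)+R_-P(L_-)\bigr]+C_F+o(1),\;}
\end{equation}
where $\gamma_{\rm E}$ is Euler's constant and
\begin{equation}\label{eq:L}
L_\pm:=\log T-3\log\log T+\log\frac{4G^2}{\pi\sigma^2R_\pm^2}-\gamma_{\rm E}.
\end{equation}
In particular, the regret equals
\[
\frac{\sigma^2(R_++R_-)}{32}\Bigl[(\log T)^2+\frac{3A}{2}(\log T)^{4/3}-6\log T\log\log T\Bigr]+O(\log T).
\]
Apart from boundedness, the only hypothesis is local to the two edges of the gap. The rest of the distribution affects only $C_F$. Table~\ref{tab} lists the results.

\begin{table}[ht]
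\centering\small
\caption{Known bounds for the two-uniform mixture, and the accuracy of the new formulas.}\label{tab}
\begin{tabular}{llll}
\toprule
Capacity & Known & New error term & Valid for\\
\midrule
$k=\lfloor qT\rfloor$ & $\Theta((\log T)^2)$ & $o(1)$, Theorem~\ref{thm:critical} & Assumption~\ref{ass}\\
$|k-qT|\le2\sigma\sqrt T(\log T)^{9/8}$ & $O((\log T)^2)$ & $o(1)$, Theorem~\ref{thm:window} & Assumption~\ref{ass}\\
all other $k$ & $O((\log T)^2)$ & $O(1)$, Theorem~\ref{thm:far} & two uniforms\\
worst $k$ & $\Theta((\log T)^2)$ & $O(1)$, Corollary~\ref{cor:worst} & two uniforms\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Expansions by two-sided certificates}

We start from the regret recursion and comparison principle of \cite{Zhang}. There, a subsolution of the recursion certifies a lower bound. We construct a function that solves the recursion with a summable residual, so that small perturbations of it certify both bounds.

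Here is the heuristic picture. With $s$ periods left, let $x$ be the capacity deficit in standard deviations and let $t=\log s$. The optimal threshold stays in the gap while $|x|$ is below a free boundary $b(t)\approx\sqrt t$, and there the Bellman equation is linear. Beyond the boundary it has a quadratic nonlinearity, which the Cole--Hopf transformation removes. The normalized regret per unit of $t$ is then approximately the lowest Dirichlet eigenvalue of $-\frac12\partial_x^2+x^2/8$ on $[b,\infty)$, namely $b^2/8+2^{-5/3}ab^{2/3}+\cdots$. Integrating in $t$ gives the first two terms of \eqref{eq:P}. The later terms depend on the precise position and motion of the boundary.

\subsection{Additional related literature}

Keeping the threshold inside the gap near the critical capacity is the conservativeness principle of \cite{BKK}. Bellman inequalities were used for upper bounds in \cite{VBG}, and log-squared upper bounds for more general allocation models appear in \cite{Zhang2}. Seksenbayev \cite{Sek} derived refined expansions from the optimality equation of a different online selection problem.

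Airy functions are known to govern Brownian motion near a curved barrier \cite{Groeneboom,FS}, and that analogy suggested the $(\log T)^{4/3}$ term. Our outer profile is a time-dependent form of Langer's turning-point approximation \cite[Chapter 11]{Olver}. The marginal value of capacity obeys a discrete viscous conservation law with a partly linear flux, a type of equation studied in \cite{MY}. We also use the consistency method for monotone schemes \cite{BS} and a lattice version of the coupling method for gradient bounds \cite{LR}.

\subsection{Organization}

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:frame} relates the recursion to a differential equation. Section~\ref{sec:near} builds the certificates and proves \eqref{eq:main}. Section~\ref{sec:far} treats the remaining capacities. Appendix~\ref{app:order} contains the order-statistic estimates, and Appendix~\ref{app:match} computes the coefficients.

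\section{Model setup}\label{sec:model}

Let $V,V_1,V_2,\dots$ be i.i.d.\ with distribution $F$ on $[0,\bar v]$. With $s$ periods and capacity $0\le c\le s$, write $J_s(c)$ for the optimal online value and $\Pi_s(c)$ for the expected sum of the $c$ largest values. Set $B^\star_s(c)=\Pi_s(c)-J_s(c)$ and $\Reg(T,k)=B^\star_T(k)$. Thus $B_s^\star(0)=B_s^\star(s)=0$.

\begin{assumption}\label{ass}
There are $v_-<v_+$ with $\Prob(v_-<V<v_+)=0$, and constants $R_\pm>0$ and $\alpha\in(0,1]$, such that
\[
\Prob\bigl(0\le\pm(V-v_\pm)\le z\bigr)=z/R_\pm+O(z^{1+\alpha})\qquad(z\downarrow0).
\]
\end{assumption}

Atoms and further gaps are allowed elsewhere. Put $q=\Prob(V\ge v_+)$, $p=1-q$, $\sigma^2=pq$, $G=v_+-v_-$, and
\[
K_\pm=\frac{G}{\sigma R_\pm},\qquad \kappa_\pm=\log\frac{8K_\pm^2}{\pi}.
\]
The \emph{two-uniform mixture} has density $1/R_+$ on $[v_+,v_++qR_+]$ and density $1/R_-$ on $[v_--pR_-,v_-]$.

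To a state $(s,c)$ we attach the coordinates
\[
t=\log s,\qquad x=\frac{qs-c}{\sigma\sqrt s},\qquad \xi=|x|-\sqrt t .
\]
The sign of $x$ is opposite to that in \cite{Zhang}. Replacing $V$ by $\bar v-V$ and $c$ by $s-c$ preserves $B^\star$ and exchanges the two sides of the gap. We therefore give one-sided arguments for $x>0$ and drop the subscript $+$ from $R,K,\kappa$ and similar quantities.

Let $Z$ be standard normal, with density $\varphi$, distribution function $\Phi$ and tail $\bar\Phi$. Write $y_+=\max(y,0)$ and $y_-=(-y)_+$, and define
\[
\cL=\tfrac12\partial_x^2+\tfrac x2\partial_x,\qquad
g_0(y)=\tfrac12(R_+y_+^2+R_-y_-^2),\qquad g(x)=\E g_0(x+Z).
\]
Any function of the form $\E\phi(e^{t/2}(x+Z))$ solves $u_t=\cL u$. Taking $\phi=g_0$ gives $\cL g=g$. Taking $\phi(y)=y_-$ shows that $e^{t/2}\Psi(x)$ is a solution, where $\Psi=\varphi-x\bar\Phi$ and $\Psi'=-\bar\Phi$.

Constants $C<\infty$ and $\delta>0$ depend only on $F$ and may change from line to line. All estimates are for large $s$.

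\section{Two-sided Bellman-certificate framework}\label{sec:frame}

\subsection{Recursion and comparison}

Let $h(z)=\E(V-z)_+$ and $\Delta(z)=h(z)-h(v_-)+q(z-v_-)$. Then $\Delta'(z)=q-\Prob(V>z)$ almost everywhere, and $\Delta$ vanishes on the gap. By Assumption~\ref{ass},
\begin{equation}\label{eq:Delta}
\Delta(v_\pm\pm z)=z^2/(2R_\pm)+O(z^{2+\alpha})\qquad(z\ge0).
\end{equation}
For $1\le c<s$, let $H_{s,c}$ be the $c$-th largest of $s-1$ values and let $\tau_s(c)=\E H_{s,c}$. Define
\[
\cT_sB(c)=pB(c)+qB(c-1)+\E\Delta(H_{s,c})-\Delta\bigl(\tau_s(c)-B(c)+B(c-1)\bigr).
\]
The recursion in the next lemma is from \cite[Section 3]{Zhang}.

\begin{lemma}\label{lem:rec}
For $1\le c<s$ we have $B_s^\star(c)=\cT_sB^\star_{s-1}(c)$. The optimal threshold $\vartheta_s(c)=J_{s-1}(c)-J_{s-1}(c-1)$ is nonincreasing in $c$. Moreover, $0\le B_s^\star(c)\le\bar v\sqrt s$.
\end{lemma}

\begin{proof}
Conditioning on one observation gives
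\[
J_s(c)=J_{s-1}(c)+h(\vartheta_s(c)),\qquad \Pi_s(c)=\Pi_{s-1}(c)+\E h(H_{s,c}).
\]
Also $\tau_s(c)=\Pi_{s-1}(c)-\Pi_{s-1}(c-1)$, so $\vartheta_s(c)=\tau_s(c)-B^\star_{s-1}(c)+B^\star_{s-1}(c-1)$. Subtracting the two recursions gives the first claim.

If $J_{s-1}$ is concave, then so is $c\mapsto\max\{J_{s-1}(c),V+J_{s-1}(c-1)\}$, as a sup-convolution of concave sequences. Hence every $J_s$ is concave.

Finally, accepting every value in the top $c/s$ quantile, with randomized ties and no capacity limit, earns at least $\Pi_s(c)$ in expectation. Enforcing the limit loses at most $\bar v\,\E(\mathrm{Bin}(s,c/s)-c)_+\le\bar v\sqrt s$.
\end{proof}

Let $\mathcal D$ be a set of states with $1\le c<s$. Its \emph{boundary} consists of the states outside $\mathcal D$ of the form $(s-1,c)$ or $(s-1,c-1)$ with $(s,c)\in\mathcal D$. Call $B$ an \emph{upper certificate} on $\mathcal D$ if $B_s(c)\ge\cT_sB_{s-1}(c)$ there, and a \emph{lower certificate} if the reverse inequality holds. Adding a constant preserves both properties.

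\begin{proposition}[Comparison]\label{prop:comp}
An upper certificate that is at least $B^\star$ on the boundary of $\mathcal D$ is at least $B^\star$ on $\mathcal D$. The symmetric statement holds for lower certificates.
\end{proposition}

\begin{proof}
Since $-p\le\Delta'\le q$, the quantity $\cT_sB(c)$ is nondecreasing in $B(c)$ and in $B(c-1)$. Use induction on $s$.
\end{proof}

\subsection{The continuum equation}

The following estimates are proved in Appendix~\ref{app:order}.

\begin{lemma}\label{lem:order}
For $|x|\le s^{1/3}$,
\[
\E\Delta(H_{s,c})=\frac{\sigma^2}{s}\bigl[g(x)+O(s^{-\delta}(1+x^2))\bigr].
\]
If $|x|\le\sqrt t/2$, then $v_-+s^{-1/7}\le\tau_s(c)\le v_+-s^{-1/7}$. If $\sqrt t/2\le x\le s^{1/3}$, then
\[
\tau_s(c)=v_+-G\bar\Phi(x)+\frac{\sigma}{\sqrt s}\bigl[g'(x)+O(s^{-\delta}x)\bigr].
\]
\end{lemma}

Define the nonlinear operator
\[
\cN U=U_t-\cL U+\sum_\pm\frac{R_\pm}{2}\Bigl(\pm\frac{U_x}{R_\pm}-K_\pm e^{t/2}\bar\Phi(\pm x)\Bigr)_+^2 .
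\]
Call a $C^1$ function $U(t,x)$ \emph{regular} if it has two properties.
\begin{itemize}
\item It is $C^3$ on each side of two smooth curves $x=\pm b_\pm(t)$ of bounded slope, and $U_{xx}$ jumps by $O(t^{-5/4})$ across them.
\item $|U_x|\le t^C(1+|x|)$, and all derivatives of order one to three are at most $t^C(1+x^2)$ in absolute value.
\end{itemize}

\begin{lemma}[Consistency]\label{lem:cons}
Let $U$ be regular near a state with $|x|\le s^{1/3}$, and put $B_s(c)=\sigma^2(U-g)(t,x)$. Then
\[
B_s(c)-\cT_sB_{s-1}(c)=\frac{\sigma^2}{s}\bigl[\cN U+O(t^{-5/4}+s^{-\delta}x^2)\bigr].
\]
If also $x\ge\sqrt t/2$, then
\begin{equation}\label{eq:thr}
\tau_s(c)-B_{s-1}(c)+B_{s-1}(c-1)=v_++\frac{\sigma R}{\sqrt s}\Bigl[\frac{U_x}{R}-Ke^{t/2}\bar\Phi(x)+O(s^{-\delta}x)\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Move to $(s-1,c-I)$, where $I$ is Bernoulli$(q)$. Then $t$ changes by $-1/s+O(s^{-2})$. The change in $x$ has size $\asymp s^{-1/2}$, mean $x/(2s)+O(|x|/s^2)$, and second moment $1/s+O((1+x^2)/s^2)$. The segment joining the two states crosses each curve at most once. Taylor's formula gives
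\[
B_s(c)-\E B_{s-1}(c-I)=\frac{\sigma^2}{s}\bigl[U_t-\cL U+g+O(t^{-5/4}+s^{-\delta}x^2)\bigr].
\]
By Lemma~\ref{lem:order}, the term $\E\Delta(H_{s,c})$ cancels $g$. Next,
\[
B_{s-1}(c-1)-B_{s-1}(c)=\sigma s^{-1/2}\bigl[U_x-g'+O(s^{-\delta}(1+|x|))\bigr].
\]
For $|x|\le\sqrt t/2$, the argument of the last $\Delta$ in $\cT_s$ therefore lies in the gap, and both nonlinear terms of $\cN U$ vanish. For $x\ge\sqrt t/2$ we obtain \eqref{eq:thr}. This threshold exceeds $v_-$, and the positive part of the bracket is at most $t^Cx$. So \eqref{eq:Delta} produces the $+$ term of $\cN U$ within the stated error, while the $-$ term is zero.
\end{proof}

\section{Capacities near the critical value}\label{sec:near}

\subsection{Candidate certificate}

\paragraph{The inner piece.} On each side, define
\[
\chi(m)=Am^{1/3}-3\log m+\kappa-1-\tfrac15A^2m^{-1/3}+\tfrac13Am^{-2/3}
-\bigl(\tfrac{3}{175}A^3-\tfrac{26}{35}\bigr)m^{-1}.
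\]
For large $\ell$, let $m(\ell)\sim\ell$ solve $m=\ell+\chi(m)$, and let $f'(\ell)=m(\ell)/8$. Appendix~\ref{app:match} shows that the constant of integration can be chosen so that
\begin{equation}\label{eq:fP}
f(\ell)=P(\ell+\kappa-3\log\ell)+o(1).
\end{equation}
Let $\mathcal F$ be a smooth function on $\mathbb R$ that equals $R_\pm f_\pm(\log y^2)$ for large $\pm y$. Put
\[
u(t,x)=\E\,\mathcal F\bigl(e^{t/2}(x+Z)\bigr),\qquad \Win=u/R+Ke^{t/2}\Psi(x).
\]
Both functions are annihilated by $\partial_t-\cL$. Differentiating the Gaussian kernel shows that each derivative of $u$ is $O(t^C)$ for $|x|\le2\sqrt t$.

For $\sqrt t/2\le x\le2\sqrt t$, put $\ell=t+\log x^2$ and expand $f(\ell+2\log(1+Z/x))$ on $|Z|\le x/2$. This gives
\begin{equation}\label{eq:u}
\frac uR=f(\ell)-\frac{m(\ell)}{8x^2}+O(t^{-1}),\qquad
\frac{u_x}{R}=\frac{m(\ell)}{4x}\bigl(1+x^{-2}+O(t^{-2})\bigr),\qquad u_{xx}=O(1).
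\end{equation}
On this interval $\log(RKe^{t/2}\bar\Phi(x)/u_x)$ changes sign and has derivative $-x+O(1/x)$. Hence $\Win_x$ has exactly one zero $b=b(t)$ there, and is negative to its left. From now on,
\[
\ell=t+\log b^2,\qquad m=m(\ell).
\]

\paragraph{The outer piece.} Let $\omega$ be Langer's function, the increasing analytic solution of $\omega\omega'^2=y^2-1$ on $(-1,\infty)$. For $y\ge1$,
\begin{equation}\label{eq:omega}
\tfrac23\omega^{3/2}=\int_1^y\sqrt{z^2-1}\,dz=\tfrac12\bigl(y\sqrt{y^2-1}-\arcosh y\bigr).
\end{equation}
Near $y=1$,
\begin{equation}\label{eq:series}
2^{-1/3}\omega(1+z)=z+\tfrac1{10}z^2-\tfrac2{175}z^3+O(z^4).
\end{equation}
On $[\frac12,\infty)$ we have $\omega'\asymp y^{1/3}$ and $\omega^{(j)}=O(y^{4/3-j})$. Also $\omega''\ge0$ on $[1,\infty)$. Indeed, the integral in \eqref{eq:omega} is at least $(y^2-1)^{3/2}/(3y)$, so $2\omega''/\omega'=2y/(y^2-1)-\omega'/\omega\ge0$.

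Let $\Sigma(y)=\frac12(\arcosh y)^2$, continued analytically across $y=1$. By \eqref{eq:omega}, $\Sigma'=y-\frac43\omega/\omega'$. Define $r=r(t)$ and $\zeta=\zeta(t,x)$ by
\begin{equation}\label{eq:r}
r^2=m-3+Am^{-2/3}-\frac{61}{35m},\qquad \zeta=(r^2/2)^{2/3}\omega(x/r).
\end{equation}
Then $\zeta\zeta_x^2=(x^2-r^2)/4$. Where $\zeta>-a$, set
\[
\Wout=\frac{x^2}{4}+\frac12\log\zeta_x+rr'\,\Sigma(x/r)-\log\Ai(\zeta).
\]

Write $Y=-\Ai'/\Ai$, so that $Y'=Y^2-\zeta$. We use the standard facts that, for $\zeta\ge0$, $Y>\sqrt\zeta$ and $-\log\Ai(\zeta)=\frac23\zeta^{3/2}+\frac14\log(1+\zeta)+O(1)$, and that $Y^{(j)}=O(\zeta^{1/2-j})$ for $\zeta\ge1$. Since $r'=O(t^{-1/2})$ (Appendix~\ref{app:match}),
\begin{equation}\label{eq:Wx}
\Wout_x=\frac x2+\zeta_xY+O(t^{-1/2}),\qquad
\Wout_{xx}=\frac12+\zeta_x^2Y'+\zeta_{xx}Y+O(t^{-1}).
\end{equation}
The second expression is positive. For $\zeta\ge0$ this follows from $Y,Y'>0$ and $\omega''\ge0$. For $-a<\zeta\le0$ it follows from $|Y|\le CY'$ and $\zeta_{xx}=o(\zeta_x^2)$. Thus $\Wout_x$ increases from $-\infty$ and has a unique zero $\tilde b(t)$. Put
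\[
d=\tilde b-b,\qquad \Gamma=\Win(t,b)-\Wout(t,\tilde b).
\]
The coefficients in $\chi$ and \eqref{eq:r} are chosen to make the next lemma true. It is proved in Appendix~\ref{app:match}.

\begin{lemma}[Matching]\label{lem:match}
The functions $b,r,d,\Gamma$ are smooth, with polynomially bounded derivatives, and
\begin{gather*}
b^2=t-2\log t+O(1),\qquad r^2=b^2+At^{1/3}+O(1),\qquad |d|+|d'|=O(t^{-7/4}),\\
b'=O(t^{-1/2}),\qquad (r^2)'=1+O(t^{-1/2}),\qquad (r^2)''=O(t^{-3/2}),\\
\Gamma=f(\ell)-\frac{b^2}{4}-\frac5{12}\log t+O(1),\qquad
\Gamma'=\frac{r^2}{8}+\frac14-\frac{31}{420\,t}+O(t^{-5/4}).
\end{gather*}
\end{lemma}

\paragraph{Gluing.} For $x\ge0$, define
\[
W(t,x)=\begin{cases}\Win(t,x),&x\le b,\\ \Gamma(t)+\Wout(t,x+d),&x\ge b,\end{cases}
\qquad U=R\bigl(W-Ke^{t/2}\Psi(x)\bigr).
\]
Define $U$ for $x\le0$ by the reflected construction. Then $U=u$ on $[-b_-,b_+]$. The two pieces of $W$ have the same value and zero $x$-derivative at $b$, so $U$ is $C^1$. The candidate and its normalized error are
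\[
\widehat B_s(c)=\sigma^2(U-g)(t,x),\qquad \cE_s(c)=\bigl(B^\star_s(c)-\widehat B_s(c)\bigr)/\sigma^2 .
\]

\subsection{Residual and drift estimates}

\begin{lemma}\label{lem:prop}
The following hold for $|x|\le2s^{1/3}$.
\begin{enumerate}
\item[(i)] $U$ is regular, and $\cN U=O(t^{-5/4}(1+\xi_+))$.
\item[(ii)] For $x\ge\sqrt t/2$, $W_x$ is increasing in $x$ and $W_x\le Cx$. For $0\le x\le\sqrt t-1$, $W_x\le-e^{\sqrt t/4}$.
\item[(iii)] Put $\mu=x/2-(W_x)_++1/(2\sqrt t)$ and fix $\eta\in(0,1)$. If $t$ is large, $x\ge\sqrt t/2$ and $|\xi|\ge\eta$, then $-\sgn(\xi)\,\mu\ge t^{1/5}+|\xi|/4$.
\item[(iv)] For $x\ge t$, with $w=\log(2x/r)$,
\[
\frac{U-g}{R}=\Gamma-\frac{r^2}{8}-\frac{r^2}{4}w+\frac{rr'}{2}w^2+\frac12\log x+O(1+t^{-7/4}x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(ii) For $x\ge b$, use \eqref{eq:Wx} and $Y\le C(1+\sqrt{\zeta_+})$. On $[\sqrt t/2,b]$ we have $W_{xx}=Ke^{t/2}\varphi(x)+O(1)$, and $Ke^{t/2}\varphi(b)\asymp t$, so $W_{xx}>0$. For $0\le x\le\sqrt t-1$, the last claim follows from $u_x=O(t^C)$ and $e^{t/2}\bar\Phi(x)\ge e^{\sqrt t/2}$.

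(i) On $[-b_-,b_+]$ both nonlinear terms vanish, so $\cN U=0$. For $x\ge b$ we have $W_x\ge0$ and
\[
\cN U=R\bigl(W_t-\cL W+\tfrac12W_x^2\bigr).
\]
Write $\Wout=\mathcal A-\log\Ai(\zeta)$, where $\mathcal A=x^2/4+\frac12\log\zeta_x+S$ and $S=rr'\Sigma(x/r)$. Using $Y'=Y^2-\zeta$,
\[
\Wout_t-\cL\Wout+\tfrac12(\Wout_x)^2
=\mathcal A_t-\cL\mathcal A+\tfrac12\mathcal A_x^2+\tfrac12\zeta\zeta_x^2
+Y\,[\zeta_t-\cL\zeta+\mathcal A_x\zeta_x].
\]
The identity for $\Sigma'$ says that $S_x=-\zeta_t/\zeta_x$, so the bracket is zero. It also gives $\zeta_{xt}/\zeta_x=-S_{xx}-S_x\zeta_{xx}/\zeta_x$. With $y=x/r$, the remaining terms therefore equal
\begin{equation}\label{eq:res}
-\frac{r^2}{8}-\frac14+(rr')'\,\Sigma+r'^2\bigl(\tfrac12\Sigma'^2-y\Sigma'\bigr)-\frac{r'}{r}\Sigma''-\frac{\{\omega,y\}}{4r^2},
\end{equation}
where $\{\omega,y\}=\omega'''/\omega'-\frac32(\omega''/\omega')^2$.

At $y=1$ we have $\Sigma=0$, $\Sigma'=1$, $\Sigma''=-\frac13$ and $\{\omega,y\}=-\frac9{70}$. The last four terms of \eqref{eq:res} there sum to
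\[
\Bigl(-\frac18+\frac16+\frac9{280}\Bigr)\frac1t+O(t^{-3/2})=\frac{31}{420\,t}+O(t^{-3/2}).
\]
Each of the four is a Lipschitz function of $y\ge\frac12$ with a coefficient $O(1/t)$, and $|y-1|\le Ct^{-1/2}(1+\xi_+)$. By Lemma~\ref{lem:match}, \eqref{eq:res} thus equals $-\Gamma'+O(t^{-5/4}(1+\xi_+))$. The shift by $d$ adds $(d'+d/2)W_x=O(t^{-7/4}x)$, which is within the same error.

The jump of $U_{xx}$ is $O(t^{-5/4})$ because $U_t$ and $U_x$ are continuous and $\cN U=O(t^{-5/4})$ on both sides. The derivative bounds follow by the chain rule from those for $\omega$ and $Y$. Here we use that $\zeta+a\ge t^{-1/3}/C$ on the outer piece, by \eqref{eq:Wx}, and that the derivatives of $e^{t/2}\Psi$ are $O(t^C)$ for $x\ge b$.

(iii) If $\xi\le-\eta$, then $x<b$, so $\mu\ge\sqrt t/4$, while $|\xi|\le\sqrt t/2$. If $\xi\ge\eta$, then $(x+d)^2-r^2\ge\xi^2+\eta\sqrt t$. By \eqref{eq:Wx} and $Y>\sqrt\zeta$, we get $-\mu\ge\frac12(\xi^2+\eta\sqrt t)^{1/2}-O(t^{-1/2})$.

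(iv) By \eqref{eq:omega}, $\frac23\zeta^{3/2}=x^2/4-r^2/8-r^2w/4+O(1)$. Also $\frac12\log\zeta_x+\frac14\log\zeta=\frac12\log x+O(1)$, $\Sigma=w^2/2+O(1)$ and $g=Rx^2/2+O(1)$. The shift contributes $O(|d|x)$.
\end{proof}

\subsection{Certificate verification}

For $n=1,2,3$, let $j_n(\xi)=(1+(\xi-1)_+^4)^{n/4}-1$. These functions are convex and $C^3$, and they vanish for $\xi\le1$. Given $t_0=\log s_0$, $M>0$ and $\eta\in(0,1)$, put
\begin{align*}
\lambda_0&=t^{-6/5}j_1(\xi)+t^{-3}j_2(\xi),\\
\lambda_1&=\lambda_0+t^{-6/5}j_3(-\xi)+Me^{-(t-t_0)/8}j_1(|\xi|/\eta),\\
\Lambda_0&=\lambda_0+C_0(t_0^{-1/5}-t^{-1/5}),\\
\Lambda_1&=\lambda_1+C_0(t_0^{-1/5}-t^{-1/5})+8M\eta\,(1-e^{-(t-t_0)/8}).
\end{align*}

\begin{lemma}[Feasibility]\label{lem:feas}
There is a constant $C_0$, independent of $M$ and $\eta$, such that the following holds for all large $s_0$. For $s>s_0$, the functions $\widehat B\pm\sigma^2\Lambda_0$ are upper and lower certificates on $|x|\le s^{1/3}$, and $\widehat B\pm\sigma^2\Lambda_1$ are upper and lower certificates on $\sqrt t/2\le x\le s^{1/3}$.
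\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:cons} and~\ref{lem:prop}(i), it suffices to show that
\begin{equation}\label{eq:need}
\pm\bigl(\cN(U\pm\Lambda_i)-\cN U\bigr)\ge C\bigl(t^{-5/4}(1+\xi_+)+s^{-\delta}\xi_+^2\bigr).
\end{equation}
For $i=0$ and $|x|\le\sqrt t/2$, the left side equals $C_0t^{-6/5}/5$, which suffices.

Let $x\ge\sqrt t/2$, and view $\lambda=\lambda_i$ as a function of $(t,\xi)$. The left side of \eqref{eq:need} is at least
\[
(\Lambda_i-\lambda)'+\lambda_t-\tfrac12\lambda_{\xi\xi}-\mu\lambda_\xi-C\lambda_\xi^2 .
\]
We have $\lambda_t\ge-\lambda/8$, and convexity gives $\lambda\le|\xi\lambda_\xi|$. Moreover $\lambda_\xi$ has the sign of $\xi$, vanishes for $|\xi|\le\eta$, and satisfies $|\lambda_\xi|\le C_{M,\eta}+Ct^{-3}|\xi|$. By Lemma~\ref{lem:prop}(iii), the last display is at least
\[
(\Lambda_i-\lambda)'+\tfrac1{16}|\lambda_\xi|(t^{1/5}+|\xi|)-\tfrac12\lambda_{\xi\xi}.
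\]
This expression is additive over the terms of $\lambda$, because their derivatives have the same sign.

Since $j_n''\le C(1+j_n')$, a term $j_n(\xi)$ contributes at least its coefficient times $\xi_+^n/32-C$. Likewise $j_3(-\xi)$ contributes at least $-Ct^{-6/5}$. For $\jmath(\xi)=j_1(|\xi|/\eta)$, the second derivative is bounded, continuous and zero on $[-\eta,\eta]$. Hence $\jmath''\le\eta+C_\eta|\jmath'|$, and this term contributes at least $-M\eta e^{-(t-t_0)/8}$. For $C_0$ large, $(\Lambda_i-\lambda)'$ covers all the negative contributions. What remains is at least $t^{-6/5}(1+\xi_+)/32+t^{-3}\xi_+^2/32$, which proves \eqref{eq:need}.
\end{proof}

\begin{proposition}\label{prop:bdd}
There is a constant $C_1$ such that $|\cE_s(c)|\le C_1+\lambda_0$ whenever $|x|\le s^{1/3}$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:comp} on $\{s>s_0,\ |x|\le s^{1/3}\}$. On the lateral boundary, Lemmas~\ref{lem:rec} and~\ref{lem:prop}(iv) give $|\cE|\le C\sqrt s$, whereas $\lambda_0\asymp s^{2/3}t^{-3}$. The finitely many boundary states at time $s_0$ are covered by adding a constant to $\Lambda_0$.
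\end{proof}

\subsection{Convergence of the error}

The error is now bounded for $|x|\le2t^{9/8}$. To prove that it converges, we first show that it varies little across the free boundary.

\begin{lemma}\label{lem:flat}
For two states $(s,c)$ and $(s,c')$ with $x>0$ and $|\xi|\le1$,
\[
|\cE_s(c)-\cE_s(c')|\le C|c-c'|/\sqrt s+o(1).
\]
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of states with $\frac34\sqrt t\le x\le\frac32\sqrt t$. Let $\hat\vartheta_s(c)$ be the threshold \eqref{eq:thr} for $\widehat B$. For $\sqrt t/2\le x\le2\sqrt t$,
\[
\hat\vartheta=v_++\sigma Rs^{-1/2}\bigl(W_x+O(s^{-\delta})\bigr),\qquad
\hat\vartheta-\vartheta=\sigma^2\bigl(\cE_{s-1}(c)-\cE_{s-1}(c-1)\bigr).
\]
Average the second identity over $\lceil\sqrt s\rceil$ consecutive capacities on either side of $c$. Since $\cE$ is bounded and $\vartheta$ is monotone, both $\vartheta$ and $\hat\vartheta$ lie in $(v_-,v_++C\sqrt{t/s}\,]$ on $\mathcal R$.

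Define $\varpi_s(c)=\int_0^1\Prob(V>(1-z)\vartheta+z\hat\vartheta)\,dz$. Then $\Delta(\hat\vartheta)-\Delta(\vartheta)=(q-\varpi)(\hat\vartheta-\vartheta)$. Subtracting the recursions for $B^\star$ and $\widehat B$ gives, on $\mathcal R$,
\begin{equation}\label{eq:lin}
\cE_s(c)=(1-\varpi)\cE_{s-1}(c)+\varpi\,\cE_{s-1}(c-1)+O(t^{-3/4}/s).
\end{equation}
By Assumption~\ref{ass},
\[
\varpi=q-\frac1R\int_0^1\bigl((1-z)\vartheta+z\hat\vartheta-v_+\bigr)_+\,dz+O(s^{-1/2-\delta}).
\]
The monotonicity of $\vartheta$ and of $W_x$ now yields, for $c>c'$,
\begin{equation}\label{eq:mono}
|\varpi-q|\le C\sqrt{t/s},\qquad \varpi_s(c)\ge\varpi_s(c')-Cs^{-1/2-\delta}.
\end{equation}

Run two independent chains from $c>c'$, each using one unit of capacity with probability $\varpi$ per period. Let $D$ be their difference. Stop at the first step $N$ at which $D=0$, or $D\ge\sqrt s$, or a chain leaves $\mathcal R$, or $\lfloor\eps_0s\rfloor$ steps have been made. For a small constant $\eps_0$, the first bound in \eqref{eq:mono} and Kolmogorov's maximal inequality show that leaving $\mathcal R$ has probability $O(1/t)$.

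Before step $N$, the increments of $D$ lie in $\{-1,0,1\}$. They have conditional mean at most $Cs^{-1/2-\delta}$ and conditional second moment at least $\sigma^2$. Hence, for $\phi(D)=1-e^{-D/\sqrt s}$, the conditional mean increment of $\phi(D)$ is at most $-1/(Cs)$. Optional stopping gives
\[
\E\phi(D_N)+\E N/(Cs)\le(c-c')/\sqrt s .
\]
By Markov's inequality, $\Prob(D_N\ne0)\le C(c-c')/\sqrt s+O(1/t)$. Iterate \eqref{eq:lin} along both chains up to step $N$, and use the boundedness of $\cE$.
\end{proof}

\subsection{The expansion}

\begin{theorem}[Near-critical capacities]\label{thm:window}
Under Assumption~\ref{ass}, there are constants $C_\pm$ with the following property. Let $t=\log T$ and $x=(qT-k)/(\sigma\sqrt T)$. Uniformly over $|x|\le2t^{9/8}$,
\[
\Reg(T,k)=\sigma^2\bigl[U(t,x)-g(x)+C_+\Phi(x)+C_-\Phi(-x)\bigr]+o(1).
\]
For $|x|\le\sqrt t-1$, the first term is simply $U(t,x)=\E\,\mathcal F(\sqrt T(x+Z))$.
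\end{theorem}

\begin{proof}
\emph{Step 1: the outer region.} Fix $\eta\in(0,\frac13)$, take $M=2C_1$, and let $s_0$ be large. Let $e_0$ be the value of $\cE_{s_0}$ at a state with $x>0$ and $|\xi|$ minimal. We claim that
\begin{equation}\label{eq:trap}
|\cE-e_0|\le C\eta+\Lambda_1
\end{equation}
on the boundary of $\{s>s_0,\ \sqrt t/2\le x\le s^{1/3}\}$.

On the right boundary, \eqref{eq:trap} holds as in Proposition~\ref{prop:bdd}. Elsewhere that proposition gives $|\cE-e_0|\le2C_1+\lambda_0$. This suffices on the left boundary, where $t^{-6/5}j_3(-\xi)\asymp t^{3/10}$. It also suffices at time $s_0$ when $|\xi|\ge3\eta$, since then $j_1(|\xi|/\eta)\ge1$. At time $s_0$ with $|\xi|\le3\eta$, use Lemma~\ref{lem:flat}.

By Lemma~\ref{lem:feas} and comparison, \eqref{eq:trap} holds in the whole region. Therefore
\[
\limsup_{s\to\infty}\ \sup_{\sqrt t-2\le x\le2t^{9/8}}|\cE_s(c)-e_0|\le C\eta+C_0t_0^{-1/5}.
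\]
The right side can be made arbitrarily small. So $\cE$ converges uniformly in this range to a constant $C_+$. Likewise it converges to a constant $C_-$ on the negative side, and $|C_\pm|\le C_1$.

\emph{Step 2: the inner region.} Put $\Theta(x)=C_+\Phi(x)+C_-\Phi(-x)$ and $j(x)=(1+x^2)^{-1/2}$. Then $\cL\Theta=0$ and
\[
\cL j=-\tfrac12(x^4-x^2+1)(1+x^2)^{-5/2}\le-j/8 .
\]
For $\eta>0$ and $s_0$ large, let
\[
\Lambda=\eta+2C_1\sqrt{t_0}\,e^{-(t-t_0)/8}j(x)+t_0^{-1/5}-t^{-1/5}.
\]
On $|x|\le\sqrt t-1$, Lemma~\ref{lem:prop}(ii) shows that the nonlinear terms of $\cN(U+\Theta\pm\Lambda)$ vanish. Hence $\pm\cN(U+\Theta\pm\Lambda)\ge t^{-6/5}/5$. By Lemma~\ref{lem:cons}, the functions $\widehat B+\sigma^2(\Theta\pm\Lambda)$ are upper and lower certificates there.

The inequality $|\cE-\Theta|\le\Lambda$ holds at time $s_0$ by Proposition~\ref{prop:bdd}, and on the lateral boundary by Step~1. It therefore holds throughout. Thus $\limsup_s\sup|\cE-\Theta|\le\eta+t_0^{-1/5}$, which is arbitrarily small.
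\end{proof}

\begin{theorem}[Critical capacity]\label{thm:critical}
Under Assumption~\ref{ass}, there is a constant $C_F$ such that
\[
\Reg(T,\lfloor qT\rfloor)=\frac{\sigma^2}{2}\bigl[R_+P(L_+)+R_-P(L_-)\bigr]+C_F+o(1),
\]
with $P$ and $L_\pm$ given by \eqref{eq:P} and \eqref{eq:L}.
\end{theorem}

\begin{proof}
Here $x=O(T^{-1/2})$ and $u_x=O(t^C)$. By Theorem~\ref{thm:window}, the regret equals $\sigma^2u(t,0)$ plus a convergent term. The event $|\log Z^2|>t/2$ contributes $o(1)$ to $u(t,0)$. Since $f_\pm''\to\frac18$, Taylor's formula about $z_0=\E\log Z^2=-\gamma_{\rm E}-\log2$ gives
\[
u(t,0)=\tfrac12\sum_\pm R_\pm\Bigl[f_\pm(t+z_0)+\tfrac1{16}\operatorname{Var}(\log Z^2)\Bigr]+o(1).
\]
By \eqref{eq:fP}, $f_\pm(t+z_0)=P(L_\pm-3\log(1+z_0/t))+o(1)=P(L_\pm)-\frac38z_0+o(1)$.
\end{proof}

\section{Mixture of two uniform distributions: all capacities}\label{sec:far}

Let $\psi_\pm$ be smooth functions on $\mathbb R$ such that, for large $z$,
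\[
\psi_\pm(z)=f_\pm(z+2\log z-\log4)-\tfrac78z-\tfrac{13}{24}\log z .
\]
Together with Theorem~\ref{thm:window}, the next result covers every $0\le k\le T$.

\begin{theorem}[Remaining capacities]\label{thm:far}
For the two-uniform mixture, uniformly over $\pm x\ge(\log T)^{9/8}$,
\[
\Reg(T,k)=\frac{R_\pm}{2}\,\frac kT\Bigl(1-\frac kT\Bigr)\log T+\sigma^2R_\pm\,\psi_\pm\Bigl(\log\frac{T}{x^2}\Bigr)+O(1).
\]
\end{theorem}

\begin{proof}
Let $\widetilde B_s(c)$ be the proposed formula, without the error term, on the side $x>0$. Put $\nu=c/s$ and $z=q-\nu=\sigma x/\sqrt s$.

\emph{Step 1: agreement at $x=t^{9/8}+O(1)$.} Put $\ell_0=t-2\log x$ and $\ell_1=\ell_0+2\log\ell_0-\log4$. Recall that $w=\log(2x/r)=\log x-\frac12\log t+O(1)$. By Lemma~\ref{lem:match},
\[
\ell_1-\ell=-2w+\log\frac{\ell_0^2}{r^2b^2}=-2w+\frac{2\log t-4w-At^{1/3}+O(1)}{t}.
\]
We have $8f'(\ell)=m=r^2+3+O(t^{-2/3})$ and $f''=\frac18+O(t^{-2/3})$. Therefore
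\[
f(\ell_1)=f(\ell)-\frac{r^2}{4}w+\frac{w^2}{4}-\frac54w+\frac14\log t-\frac A8t^{1/3}+O(1).
\]
Combining this with Lemmas~\ref{lem:match} and~\ref{lem:prop}(iv) gives
\[
\frac{U-g}{R}=f(\ell_1)-\frac38t+\frac74\log x-\frac{13}{24}\log t+O(1)=\psi(\ell_0)+\frac t2+O(1).
\]
Since $\nu(1-\nu)t=\sigma^2t+o(1)$ here, Proposition~\ref{prop:bdd} gives $B^\star=\widetilde B+O(1)$ at these states.

\emph{Step 2: comparison on $\{x\ge t^{9/8},\ c\ge1\}$.} By Hoeffding's inequality, $H_{s,c}$ lies in the upper interval except with probability $O(s^{-10})$. Its upper-tail quantile has a Beta$(c,s-c)$ law, with mean $\nu$ and variance $\nu(1-\nu)/(s+1)$. Also $\Delta'$ is Lipschitz and $\Delta'(v_++Rz)=z$. Hence, with $D=B(c)-B(c-1)$,
\[
\cT_sB(c)=(1-\nu)B(c)+\nu B(c-1)+\frac{R\nu(1-\nu)}{2(s+1)}+O(D^2+s^{-10}).
\]
Under the weights $(1-\nu,\nu)$, the next capacity ratio has mean $\nu$ and variance $\nu(1-\nu)/(s-1)^2$. So the first term of $\widetilde B$ cancels the source term up to $O(t/s^2)$. The second term of $\widetilde B$ depends only on $\nu$, and its first two derivatives are $O(t/z)$ and $O(t/z^2)$. Thus $D=O(t/(sz))$ and
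\[
|\widetilde B_s(c)-\cT_s\widetilde B_{s-1}(c)|\le Ct^2/(sz)^2 .
\]

Now let $\Omega_s(c)=-t^2/(sz^2)=-t^2/(\sigma x)^2$, which is bounded on this region. Convexity of $z^{-2}$ gives
\[
\Omega_s(c)-(1-\nu)\Omega_{s-1}(c)-\nu\Omega_{s-1}(c-1)\ge\tfrac12t^2/(sz)^2 .
\]
The first difference of $\Omega$ in $c$ is $o(t/(sz))$. For $M$ large and then $s_0$ large, $\widetilde B\pm M\Omega$ are therefore upper and lower certificates for $s>s_0$. On the boundary, $B^\star-\widetilde B$ is bounded: the boundary consists of states at time $s_0$, states with $c=0$, and the states of Step~1. Proposition~\ref{prop:comp} completes the proof.
\end{proof}

\begin{corollary}[Worst capacity]\label{cor:worst}
For the two-uniform mixture, with $t=\log T$,
\[
\max_k\Reg(T,k)=\sigma^2\max_\pm R_\pm\Bigl[f_\pm\Bigl(t+\log\frac t4\Bigr)-\frac t8\Bigr]+O(1).
\]
Every maximizer satisfies $|k-qT|=(\frac12+o(1))\,\sigma\sqrt{T\log T}$.
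\end{corollary}

\begin{proof}
Let $t^{1/3}\le x\le b$ and $\theta=4x^2/t$. As in \eqref{eq:u}, $u/R=f(t+\log x^2)+O(t/x^2)$. Since $f'=t/8+O(t^{1/3})$ in this range,
\[
\frac{U-g}{R}=f\Bigl(t+\log\frac t4\Bigr)-\frac t8+\frac t8(\log\theta-\theta+1)+O\bigl(t^{1/3}|\log\theta|+1/\theta\bigr).
\]
The last two terms have maximum $O(1)$, and they stay bounded below only if $\theta\to1$. At $x=b$ they are negative and of order $t$.

For $b\le x\le t^{9/8}$,
\[
\frac{U-g}{R}=\Gamma-\frac{x^2}{4}+\frac23\zeta_+^{3/2}+O(\log^2t).
\]
The main part is decreasing in $x$, so this range also loses order $t$. For $|x|\le t^{1/3}$ we have $u\le\max_\pm R_\pm f_\pm(t+\frac23\log t)+O(t)$. For $x\ge t^{9/8}$, Theorem~\ref{thm:far} bounds the regret by $\sigma^2Rf(t)+O(t)$. These last two ranges lose order $t\log t$.
\end{proof}

\section{Conclusion}

At the critical capacity, every divergent term of the regret is determined by the mass above the gap, the width of the gap, and the two edge densities. The remainder converges. Its limit $C_F$ is obtained from a Cauchy criterion, and we have no closed form for it. Far from the critical capacity our formula is accurate to $O(1)$ and is proved only for the two-uniform mixture. We do not treat densities that vanish at the gap, the subject of the companion result in \cite{Zhang}.

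\appendix

\section{Binomial and order-statistic estimates}\label{app:order}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Let $Q$ be the nonincreasing upper-tail quantile function of $F$. Assumption~\ref{ass} and boundedness give $Q(q\mp z)=v_\pm\pm R_\pm z+O(z^{1+\alpha})$ for $z>0$. Write $H_{s,c}=Q(q-\sigma X/\sqrt s)$, where $q-\sigma X/\sqrt s$ is the $c$-th smallest of $s-1$ uniform variables. Then, almost surely,
\begin{align*}
\Delta(H_{s,c})&=\frac{\sigma^2}{s}\bigl[g_0(X)+O(s^{-\alpha/2}|X|^{2+\alpha})\bigr],\\
H_{s,c}&=v_+-G\,\mathbf 1_{\{X<0\}}+\frac{\sigma}{\sqrt s}\bigl[g_0'(X)+O(s^{-\alpha/2}|X|^{1+\alpha})\bigr].
\end{align*}
Moreover,
\[
\Prob(X-x\le z)=\Prob\bigl(\mathrm{Bin}(s-1,\,c/s-\sigma z/\sqrt s)<c\bigr).
\]
By Hoeffding's inequality, $X-x$ has uniformly sub-Gaussian tails. Since $|c/s-q|\le s^{-1/6}$, the Berry--Esseen theorem shows that this probability is $\Phi(z)+O(s^{-1/6})$ for $|z|\le t$. Integration by parts gives
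\[
\E g_0(X)=g(x)+O(s^{-1/7}(1+|x|)),\qquad \E g_0'(X)=g'(x)+O(s^{-1/7}).
\]
The remainder terms are within the stated errors, because $s^{-\alpha/2}|x|^\alpha\le s^{-\alpha/6}$.

It remains to estimate $\Prob(X<0)=\Prob(\mathrm{Bin}(s-1,q)<c)$. For $|x|\le\sqrt t/2$, Berry--Esseen shows that this probability and its complement are both at least $s^{-1/8-o(1)}$. This gives the margin $s^{-1/7}$.

For larger $x$ we use Cram\'er's theorem \cite[Chapter VIII]{Petrov}. It states that a standardized sum of $n$ i.i.d.\ bounded nondegenerate variables exceeds $z$ with probability $\bar\Phi(z)(1+O((1+z^3)/\sqrt n))$, uniformly for $0\le z\le n^{1/6}$. On $\sqrt t/2\le x\le2\sqrt t$ we have $\bar\Phi(x)\le s^{-1/8}$, so $\Prob(X<0)=\bar\Phi(x)+O(s^{-1/2-\delta})$. For $x\ge2\sqrt t$, both terms are $O(1/s)$ by monotonicity.
\end{proof}

\section{Matching expansions}\label{app:match}

\subsection{Proof of \eqref{eq:fP}}

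Let $\mathcal X'=\chi$. Since $m=\ell+\chi(m)$,
\[
8f(\ell)=\tfrac12\ell^2+\mathcal X(m)-\tfrac12\chi(m)^2+\text{const}
=\tfrac12\ell^2+\mathcal X(\ell)+\tfrac12\chi(\ell)^2+\text{const}+o(1).
\]
The second equality is Taylor's formula, using $\chi^2\chi'\to A^3/3$ and $\chi^3\chi''\to0$. Put $M=\kappa-3\log\ell$ and $c_*=\frac3{175}A^3-\frac{26}{35}$. Up to constants and $o(1)$,
\begin{align*}
\mathcal X(\ell)&=\tfrac34A\ell^{4/3}+(M+2)\ell-\tfrac3{10}A^2\ell^{2/3}+A\ell^{1/3}-c_*\log\ell,\\
\tfrac12\chi(\ell)^2&=\tfrac12A^2\ell^{2/3}+A(M-1)\ell^{1/3}+\tfrac12M^2-M .
\end{align*}
With $L=\ell+M$, the total is, again up to a constant and $o(1)$,
\[
\tfrac12L^2+\tfrac34AL^{4/3}+2L+\tfrac15A^2L^{2/3}+(9-c_*)\log L=8P(L).
\]

\subsection{Proof of Lemma~\ref{lem:match}}

\paragraph{Differentiating expansions.} Call $\phi(t)$ a \emph{symbol} if, for some $\gamma$, $\phi^{(j)}=O(t^{\gamma-j})$ for all $j\ge0$. If a symbol is $O(t^{\gamma'})$, then interpolation of derivatives on $[t,2t]$ gives $\phi^{(j)}=O(t^{\gamma'-j+\epsilon})$ for every $\epsilon>0$. So an expansion whose remainder is a symbol may be differentiated, at the cost of a factor $t^\epsilon$.

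The functions $m(\cdot)$ and $f$ are symbols, by implicit differentiation. Next consider $u(t,y\sqrt t)$ for $y\in[\frac12,2]$, and cut off its defining expectation smoothly at $|Z|\le x/2$. The discarded part is exponentially small in $t$, together with all its derivatives. The retained part can be differentiated under the expectation. Hence $t^{-2}u$ and $t^{-1/2}u_x$ are bounded, together with all their derivatives $(t\partial_t)^i\partial_y^j$. The same is true of
\[
xe^{x^2/2}\bar\Phi(x)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-z-z^2/(2x^2)}\,dz .
\]
The equation defining $b=y\sqrt t$ is
\[
y^2=1-\frac2t\log\frac{u_x}{RKe^{x^2/2}\bar\Phi(x)} .
\]
Implicit differentiation shows that $b$ is a symbol. So are $\ell$, $m$, $r$ and $\Win(t,b)$.

\paragraph{The inner boundary.} Combine \eqref{eq:u} with $\bar\Phi(b)=b^{-1}\varphi(b)(1-b^{-2}+O(b^{-4}))$. This gives
\begin{equation}\label{eq:inner}
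t-b^2=2\log m-\kappa+4b^{-2}+O(t^{-2}).
\end{equation}
Since $t+\log b^2=\ell=m-\chi(m)$, this reads
\[
b^2+\log b^2+4b^{-2}=m-\chi(m)-2\log m+\kappa+O(t^{-2}).
\]
The left side is increasing in $b^2$. Substitution shows that $b^2=\beta(m)+O(t^{-4/3})$, where
\[
\beta(m)=m-Am^{1/3}+1+\tfrac15A^2m^{-1/3}+\tfrac23Am^{-2/3}+\bigl(\tfrac3{175}A^3-\tfrac{201}{35}\bigr)m^{-1}.
\]
Here we used $\log\beta(m)=\log m-Am^{-2/3}+m^{-1}+O(m^{-4/3})$.

In particular $m=t+O(t^{1/3})$ and $b^2=t-2\log t+\kappa+O(t^{-2/3})$. These give the stated estimates for $b$, $r$ and their derivatives, and also
\begin{equation}\label{eq:bprime}
(b^2)'=1-\frac2t+O(t^{-3/2}),\qquad \frac m{b^2}=1+Am^{-2/3}-\frac1t+O(t^{-4/3}).
\end{equation}

\paragraph{The outer boundary.} Put $n=r^2/4$, $\eps=n^{-1/3}$ and $\hat\omega=2^{-1/3}\omega$. With $y=\tilde b/r$ and $\zeta=\zeta(t,\tilde b)$, the equation $\Wout_x=0$ becomes
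\[
\frac{\Ai(\zeta)}{\Ai'(\zeta)}=\frac{\eps\,\hat\omega'(y)}{y+\eps^3\bigl(\hat\omega''/(4\hat\omega')+n'\Sigma'\bigr)},\qquad \hat\omega(y)=\tfrac12\eps^2\zeta .
\]
Let $z$ denote the left side of the first equation. Then $dz/d\zeta=1-\zeta z^2$, so near $\zeta=-a$,
\[
\zeta=-a+z-\tfrac a3z^3+\tfrac14z^4+O(z^5).
\]
By the implicit function theorem, $\zeta$ and $y$ are smooth functions of $(\eps,n')$ near $(0,\frac14)$. Hence $\tilde b$, $d$ and $\Gamma$ are symbols. Using \eqref{eq:series} and $n'=\frac14+O(t^{-1/2})$, we find in turn
\begin{align*}
y&=1+\tfrac12\eps^2(-a+\eps)+O(\eps^4),\\
z&=\eps\bigl(1-\tfrac45(y-1)-\tfrac3{10}\eps^3\bigr)+O(\eps^5)=\eps+\tfrac25a\eps^3-\tfrac7{10}\eps^4+O(\eps^5),\\
\zeta&=-a+\eps+\tfrac1{15}a\eps^3-\tfrac9{20}\eps^4+O(\eps^5).
\end{align*}
Inverting \eqref{eq:series} gives $y^2=1+2\hat\omega+\frac45\hat\omega^2-\frac{24}{175}\hat\omega^3+O(\hat\omega^4)$. Therefore
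\[
\tilde b^2=r^2-Ar^{2/3}+4+\tfrac15A^2r^{-2/3}-\tfrac43Ar^{-4/3}+\bigl(\tfrac3{175}A^3-4\bigr)r^{-2}+O(t^{-4/3}).
\]
Inserting \eqref{eq:r} yields $\tilde b^2=\beta(m)+O(t^{-4/3})$. Thus $d=O(t^{-11/6})$, and the bound on $d'$ follows because $d$ is a symbol.

\paragraph{The values.} At $b$ we have $Ke^{t/2}\Psi=(u_x/R)\,\Psi/\bar\Phi=m/(4b^2)+O(1/t)$. So \eqref{eq:u} gives
\[
\Win(t,b)=f(\ell)+\tfrac18+O(t^{-2/3}).
\]
At $\tilde b$ we have $\zeta_x=n^{1/6}(1+O(\eps^2))$, $\Ai(\zeta)=\Ai'(-a)\,\eps\,(1+O(\eps^2))$ and $\Sigma=O(\eps^2)$. Hence
\[
\Gamma=f(\ell)-\frac{b^2}{4}-\frac5{12}\log t+\text{const}+O(t^{-2/3}).
\]
Differentiate this expansion, using $\ell'=1+(b^2)'/b^2$ and \eqref{eq:bprime}:
\[
8\Gamma'=m+\frac{m}{b^2}(b^2)'-2(b^2)'-\frac{10}{3t}+O(t^{-5/4})
=m-1+Am^{-2/3}-\frac{7}{3t}+O(t^{-5/4}).
\]
By \eqref{eq:r}, the last expression equals $r^2+2-\frac{62}{105\,t}+O(t^{-5/4})$. This is the stated formula for $\Gamma'$. \qed

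\end{document}
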